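# The Agrachev–Lerario spectral sequence from one double complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agrachev and Lerario constructed a spectral sequence that computes the mod 2 homology of the solution set of an arbitrary system of quadratic inequalities in $\mathbb{RP}^n$. They also determined its second differential and its edge homomorphism, and gave a version for hyperplane sections. We give a short proof of all four results using singular cochains. To each singular simplex in the space of multipliers we attach one explicit quadratic form. This defines a double complex whose rows are computed by convexity and whose columns are computed by diagonalising a single form.

## 1. The theorem

Homology and cohomology are singular, with coefficients in $\mathbb Z_2$. Put $P=\mathbb{RP}^n$, so that $H^*(P)=\mathbb Z_2[t]/(t^{n+1})$.

Fix any scalar product on $\mathbb R^{n+1}$. We regard quadratic forms as functions on $P$ by evaluating them on unit vectors. In particular, constants are forms, and forms are ordered pointwise. Let $\lambda_1(q)\ge\dots\ge\lambda_{n+1}(q)$ be the eigenvalues of a form $q$, and let $\mathrm i^+(q)$ be the number of positive ones. By the min–max principle, each $\lambda_j$ is continuous and monotone in $q$.

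Let $p=(p^0,\dots,p^k)$ be quadratic forms and let $K\subset\mathbb R^{k+1}$ be a convex polyhedral cone. Write $\omega p=\sum_l\omega_lp^l$ and $K^\circ=\{\omega:\langle\omega,y\rangle\le0\text{ for all }y\in K\}$. Put
$$X=\{x\in P: p(x)\in K\},\qquad W=\{\omega\in K^\circ:|\omega|\le1\},\qquad W^j=\{\omega\in W:\mathrm i^+(\omega p)\ge j\}.$$

For $1\le j\le n$, let
$$N_j=\{\omega\in W:\lambda_j(\omega p)>\lambda_{j+1}(\omega p)\}.$$
Over this open subset of $W$, the eigenvectors for $\lambda_1,\dots,\lambda_j$ span a vector bundle $L_j$ of rank $j$. Let
$$\gamma_j=\partial^* w_1(L_j)\in H^2(W,N_j)$$
be the image of its first Stiefel–Whitney class under the connecting homomorphism. Note that $W^j\subset W^{j+1}\cup N_j$.

For a linear hyperplane $V\subset\mathbb R^{n+1}$, let $\bar V\subset P$ be its projectivisation, and put $W_V^j=\{\omega\in W:\mathrm i^+(\omega p|_V)\ge j\}$.

**Theorem** (Agrachev–Lerario [AL, Theorems A–D]).

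**(A)** *There is a first-quadrant cohomological spectral sequence $(E_r,d_r)$ converging to $H_{n-*}(X)$, with*
$$E_2^{i,j}=H^i(W,W^{j+1})\qquad(0\le j\le n)$$
*and all other rows zero.*

**(B)** *For $1\le j\le n$ and $u\in E_2^{i,j}$, its second differential is*
$$d_2u=(u\smile\gamma_j)\big|_{(W,W^j)}.$$

**(C)** *The map $H_a(X)\to H_a(P)$ induced by inclusion has rank $\dim E_\infty^{0,n-a}$.*

**(D)** *For each hyperplane $V$ there is a first-quadrant cohomological spectral sequence $(G_r,d_r)$ converging to $H_{n-*}(X,X\cap\bar V)$, with $G_2^{i,j}=H^i(W_V^j,W^{j+1})$.*

In [AL], $W$ is called $C\Omega$ and $\gamma_j$ is called $\bar p^*\phi_j$. The statements there use the intersections $\Omega^j,\Omega_V^j$ of $W^j,W_V^j$ with the unit sphere. For $j\ge1$ these are radial deformation retracts of $W^j,W_V^j$, while $W_V^0=W$. So the statements are the same. No regularity of $p$ is assumed.

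### Previous proofs

The idea of studying $X$ through the index of $\omega p$ is due to Agrachev [A1], who treated regular systems on the sphere. The simplest proof of the general theorem that I know is that of [AL]. In the section numbering of its arXiv version, it runs as follows.

- For (A), the set $\{(\omega,x):\omega p(x)>0\}$ is replaced by a compact $\varepsilon$-approximation, using semialgebraic triviality. One computes the Leray sheaves, passes to an inverse limit in $\varepsilon$, and adjoins an auxiliary inequality (§2).
- For (B), one stratifies the discriminant, perturbs the family to be transversal, and imports local results from [A1]. One then builds special covers, makes a Čech computation, and passes to two limits (§§3–4).
- Parts (C) and (D) need further separate arguments (§§5–7).

Lerario [L] treats the case of two forms without spectral sequences. Agrachev [A2] constructs, for generic families, an explicit complex with the same $E_2$ and $d_2$, but leaves open whether its spectral sequence agrees with that of [AL]. Later applications such as [BD] quote the theorem from [AL].

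### What is new

The theorem is not new, but the proof is. It uses no sheaves, perturbations, stratifications, special covers or limits, and no result from the papers above. It rests on two devices.

1. A monotone lower bound $q_\sigma$ for the forms $\omega p$ on a simplex $\sigma$ gives one double complex, from which (A), (C) and (D) are read off.
2. The Whitney sum formula gives one cochain $\Theta$ for each row, and multiplication by $\Theta$ computes $d_2$.

Using a relation between the simplices of two spaces goes back to Dowker [D] and to Zeeman's dihomology [Z]. The lower bound is in the spirit of interval arithmetic. Lemma 1 and identity (4) below are classical. That identity appears in [AL] and [L] in the case of constant index.

### Textbook facts used

**(F1) Small simplices** [H, Prop. 2.21]. Suppose the interiors of a family of subsets cover a space. Then the simplices lying in some member of the family span a subcomplex whose inclusion in the singular chain complex is a chain homotopy equivalence.

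**(F2) Double complexes** [BT, §§8, 14]. A first-quadrant double complex $(A^{i,j},\delta,d)$, with total differential $D=\delta+d$, has a natural spectral sequence
$$E_1=H_d(A),\qquad E_2=H_\delta H_d(A)\ \Longrightarrow\ H^*(A,D).$$
If $\xi=\xi^{i,j}+\xi^{i+1,j-1}+\cdots$ and $D\xi$ lies in columns $\ge i+2$, then $d_2[\xi^{i,j}]=[(D\xi)^{i+2,j-1}]$. If $H_\delta(A)$ is concentrated in column $0$, then the inclusion of $\ker(\delta|_{A^{0,*}})$ in $(A,D)$ is a quasi-isomorphism.

**(F3) Duality** [S, Thm. 6.2.17]. For compact semialgebraic sets $Z'\subset Z\subset P$ there is an isomorphism
$$H^j(P\setminus Z',P\setminus Z)\cong H_{n-j}(Z,Z'),$$
natural under inclusions. This is the vector-space dual of the cited statement. Čech and singular groups agree here because compact semialgebraic sets are polyhedra.

**(F4) Eilenberg–Zilber** [S, §§5.3, 5.6]. There is a natural chain map $C_*(N)\otimes C_*(P)\to C_*(N\times P)$ which pulls the cross product $[a]\times[b]$ back to $[a\otimes b]$. By naturality it sends $\sigma\otimes\tau$ to a chain in $|\sigma|\times|\tau|$. Here $|\sigma|$ denotes the image of a singular simplex $\sigma$.

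We also use the Whitney sum formula $w(E\oplus E')=w(E)w(E')$.

## 2. One form for each simplex

Write $B(q)=\{x\in P:q(x)>0\}$.

**Lemma 1.** *The map $H^j(P,B(q))\to H^j(P)$ is injective. Its image is nonzero exactly when $\mathrm i^+(q)\le j\le n$.*

*Proof.* Write a vector as $v_++v_-$, where $v_+$ lies in the sum of the positive eigenspaces and $v_-$ in the sum of the others. The homotopy $[v_++sv_-]$, $0\le s\le1$, deformation retracts $B(q)$ onto a projective subspace of dimension $\mathrm i^+(q)-1$. Both sets are empty if $\mathrm i^+(q)=0$. Hence $H^*(P)\to H^*(B(q))$ is onto, with kernel the ideal generated by $t^{\mathrm i^+(q)}$. Apply the exact sequence of the pair. ∎

Choose $\kappa$ with $|p^l|\le\kappa$ on $P$ for all $l$. For a nonempty compact set $F\subset W$, let $\prod_l[a_l,b_l]$ be the smallest coordinate box containing $F$. Put $a=(a_0,\dots,a_k)$ and define
$$r_F=\kappa\sum_l(b_l-a_l),\qquad q_F=ap-2r_F.$$
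In particular $q_{\{\omega\}}=\omega p$. The forms given by two points of the box differ by at most $r_F$, so
$$q_F+r_F\le\omega p\le q_F+3r_F\quad\text{and}\quad \omega p\le\omega'p+r_F\qquad(\omega,\omega'\in F).\tag{1}$$
If $F\subset F'$, the lower corners of the two boxes satisfy $|ap-a'p|\le\kappa\sum_l(a_l-a_l')\le r_{F'}-r_F$. Therefore
$$F\subset F'\ \Longrightarrow\ q_F\ge q_{F'}.\tag{2}$$
For a singular simplex $\sigma$ of $W$, put $q_\sigma=q_{|\sigma|}$ and $r_\sigma=r_{|\sigma|}$.

Call a set $\mathcal U$ of forms an *upper set* if it is open and if $q'\ge q\in\mathcal U$ implies $q'\in\mathcal U$. For such a set, put
$$W(\mathcal U)=\{\omega\in W:\omega p\in\mathcal U\},\qquad S(\mathcal U)=\{\sigma:q_\sigma\in\mathcal U\}.$$
By (2), $S(\mathcal U)$ is closed under taking faces. Let $C^*(W,S(\mathcal U))$ be the complex of cochains on $W$ that vanish on $S(\mathcal U)$.

**Lemma 2.** *For every upper set $\mathcal U$, the complex $C^*(W,W(\mathcal U))$ is contained in $C^*(W,S(\mathcal U))$, and the inclusion is a quasi-isomorphism.*

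*Proof.* Consider the family of compact sets $F\subset W$ with $q_F\in\mathcal U$. By (1), each lies in $W(\mathcal U)$. By (1) and the openness of $\mathcal U$, the family contains all sufficiently small compact neighbourhoods in $W$ of any point of $W(\mathcal U)$. By (2), $S(\mathcal U)$ consists exactly of the simplices lying in a member of the family. Apply (F1) to $W(\mathcal U)$, and then the five lemma. ∎

For the upper set $\{q:\mathrm i^+(q)\ge j\}$ we write $S^j$ in place of $S(\mathcal U)$. Thus $C^*(W,S^j)$ computes $H^*(W,W^j)$.

## 3. Proof of (A) and (C)

Let $T^{i,j}$ be the space of all $\mathbb Z_2$-valued functions $\varphi(\sigma,\tau)$ of a singular $i$-simplex $\sigma$ of $W$ and a singular $j$-simplex $\tau$ of $P$. The coboundaries $\delta$ in $\sigma$ and $d$ in $\tau$ make $T$ a double complex. Define
$$A^{i,j}=\{\varphi\in T^{i,j}:\ \varphi(\sigma,\tau)=0\text{ whenever }q_\sigma>0\text{ on }|\tau|\}.$$
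The condition "$q_\sigma>0$ on $|\tau|$" passes to faces of $\tau$ and, by (2), to faces of $\sigma$. So $A$ is a double subcomplex of $T$. Let $(E_r,d_r)$ be its spectral sequence.

**The columns give $E_2$.** Fixing $\sigma$, we see that $A^{i,*}=\prod_\sigma C^*(P,B(q_\sigma))$. Hence
$$E_1^{i,j}=\prod_\sigma H^j(P,B(q_\sigma)).$$
This is zero for $j>n$. For $0\le j\le n$, Lemma 1 shows that the inclusion $A\subset T$ embeds it in $\prod_\sigma H^j(P)=C^i(W)$, compatibly with $\delta$. The image consists of the cochains vanishing on every $\sigma$ with $\mathrm i^+(q_\sigma)\ge j+1$. By Lemma 2,
$$E_1^{*,j}=C^*(W,S^{j+1}),\qquad E_2^{i,j}=H^i(W,W^{j+1}).\tag{3}$$

**The rows give the abutment.** Fixing $\tau$, we see that $A^{*,j}=\prod_\tau C^*(W,S(\mathcal U_\tau))$, where
$$\mathcal U_\tau=\{q:q>0\text{ on }|\tau|\}.$$
This is an upper set because $|\tau|$ is compact. By Lemma 2, the factor indexed by $\tau$ has cohomology $H^*(W,W(\mathcal U_\tau))$.

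Both $W$ and $W(\mathcal U_\tau)$ are convex. So this cohomology is zero if $W(\mathcal U_\tau)\ne\emptyset$, and otherwise consists of the constants in degree $0$.

Thus $H_\delta(A)$ is concentrated in column $0$. There it is the complex $R$ of cochains on $P$ that vanish on every simplex contained in one of the open sets $B(\omega p)$, $\omega\in W$. Since $K^{\circ\circ}=K$, the union of these sets is $P\setminus X$. By (F1) and (F2), both maps in
$$C^*(P,P\setminus X)\hookrightarrow R\xrightarrow{\ e\ }(A,D),\qquad (ec)(\omega,\tau)=c(\tau),$$
are quasi-isomorphisms. By (F3),
$$H^*(A,D)\cong H^*(P,P\setminus X)\cong H_{n-*}(X).$$
This proves (A). ∎

**The edge map.** The edge map $H^j(A,D)\to E_2^{0,j}$ takes a cocycle to the class of its $(0,j)$-component, and its image is $E_\infty^{0,j}$. The column computation embeds $E_2^{0,j}$ in $H^0(W;H^j(P))=H^j(P)$. The composite sends $[ec]$ to $[c]$.

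Therefore $E_\infty^{0,j}$ is the image of $H^j(P,P\setminus X)\to H^j(P)$. Under (F3), this is the map $H_{n-j}(X)\to H_{n-j}(P)$. This proves (C). ∎

## 4. Proof of (B)

Fix $1\le j\le n$, and write $N=N_j$ and $L=L_j$. Let
$$Y=\{(\omega,x)\in N\times P:\ x\text{ is not orthogonal to }L_\omega\}.$$

**Lemma 3.** *If $\sigma\in S^j$, then either $|\sigma|\subset W^{j+1}$, or else $|\sigma|\subset N$ and $|\sigma|\times B(q_\sigma)\subset Y$.*

*Proof.* Suppose some $\omega'\in|\sigma|$ has $\lambda_{j+1}(\omega'p)\le0$. Since $\lambda_j(q_\sigma)>0$, (1) gives
$$\lambda_{j+1}(\omega p)\le r_\sigma<\lambda_j(\omega p)\qquad\text{for all }\omega\in|\sigma|.$$
So $\omega\in N$, and $\omega p\le r_\sigma$ on the lines orthogonal to $L_\omega$. On $B(q_\sigma)$, however, $\omega p\ge q_\sigma+r_\sigma>r_\sigma$. ∎

**Step 1: the cochain $\Theta$.** Over $Y$, orthogonal projection onto $L_\omega$ embeds the tautological line bundle $\ell$ of $P$ in $L$. So $L\cong\ell\oplus L'$ over $Y$, where $L'$ has rank $j-1$. The degree $j$ part of $w(L')=w(L)(1+t)^{-1}$ is therefore zero:
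$$\sum_{s=0}^j w_s(L)\times t^{j-s}=0\quad\text{in }H^j(Y).\tag{4}$$

Choose cocycles $t_m\in C^m(P)$ representing $t^m$. Choose cochains $z_s\in C^s(W)$ whose restrictions to $N$ are cocycles representing $w_s(L)$, with $z_0=1$. Then $\delta z_1$ represents $\gamma_j$.

Put $\theta=\sum_{s=0}^j z_s\otimes t_{j-s}\in T$. By (4) and (F4), $\theta$ restricts to a coboundary $D\eta$ on the chain complex spanned by the $\sigma\otimes\tau$ with $|\sigma|\times|\tau|\subset Y$. Extend $\eta$ by zero to an element of $T$ of total degree $j-1$, and put $\Theta=\theta+D\eta$. Then:

- (a) $\Theta(\sigma,\tau)=0$ whenever $|\sigma|\times|\tau|\subset Y$;
- (b) for each point $\omega\in W$, the cochain $\Theta(\omega,\cdot)=t_j+d\eta(\omega,\cdot)$ represents $t^j$;
- (c) $D\Theta=\sum_{s=1}^j\delta z_s\otimes t_{j-s}$.

**Step 2: ignoring simplices of small index.** Let $A'\subset T$ be the double subcomplex of functions that vanish whenever $\sigma\in S^j$ and $q_\sigma>0$ on $|\tau|$. It contains $A$.

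The column computation of §3 applies to $A'$, with $B(q_\sigma)$ replaced by $\emptyset$ for $\sigma\notin S^j$. It gives
$$E_1^{*,b}(A')=C^*(W,S^j\cap S^{b+1})\qquad(0\le b\le n).$$
By (3), the inclusion $A\subset A'$ induces the identity on rows $j$ and $j-1$ of $E_1$, and hence of $E_2$. So we may compute $d_2:E_2^{i,j}\to E_2^{i+2,j-1}$ in $A'$.

**Step 3: multiplying by $\Theta$.** Let $u\in C^i(W,W^{j+1})$ be a cocycle. Let $\xi=u\smile\Theta$ be the cup product in the first variable. That is, for $\sigma$ of dimension $m\ge i$,
$$\xi(\sigma,\tau)=u(\sigma|_{[0,\dots,i]})\;\Theta(\sigma|_{[i,\dots,m]},\tau),$$
and $\xi$ is zero in columns $<i$.

If $\sigma\in S^j$ and $q_\sigma>0$ on $|\tau|$, then by Lemma 3 and (a) one of the two factors vanishes. Hence $\xi\in A'$. By (b), its component $\xi^{i,j}$ represents $u$ in $E_1^{i,j}$. By (c) and the Leibniz rule,
$$D\xi=u\smile D\Theta=(u\smile\delta z_1)\otimes t_{j-1}+(\text{terms in columns}\ge i+3).$$
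The first term lies in column $i+2$. By (F2), $d_2[u]$ is the class of $u\smile\delta z_1$ in $C^*(W,S^j)$.

Finally, $[u]\smile\gamma_j\in H^{i+2}(W,W^{j+1}\cup N)$ is by definition the class of $u\smile\delta z_1$ in the complex of cochains vanishing on all simplices that lie in $W^{j+1}$ or in $N$. By Lemma 3, this complex is contained in $C^*(W,S^j)$. Under the identification of Lemma 2, that inclusion induces the restriction to $(W,W^j)$. This proves (B). ∎

## 5. Proof of (D)

Put $M=P\setminus\bar V$. For every compact semialgebraic set $Z\subset P$, excision and (F3) give natural isomorphisms
$$H^j(M,M\setminus Z)\cong H^j\bigl(P\setminus(Z\cap\bar V),\,P\setminus Z\bigr)\cong H_{n-j}(Z,Z\cap\bar V).\tag{5}$$

Form the double complex of §3 using only simplices $\tau$ of $M$, and let $(G_r,d_r)$ be its spectral sequence. The row computation is unchanged. So the abutment is $H^*(M,M\setminus X)\cong H_{n-*}(X,X\cap\bar V)$.

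For the columns, put $Z_\sigma=P\setminus B(q_\sigma)$. By (5),
$$G_1^{i,j}=\prod_\sigma H_{n-j}(Z_\sigma,Z_\sigma\cap\bar V).$$
For $j>n$ this is zero and $W_V^j=\emptyset$, so assume $0\le j\le n$. Apply Lemma 1 and (F3) to $q_\sigma$ on $P$ and to $q_\sigma|_V$ on $\bar V$. Since $H_*(\bar V)\to H_*(P)$ is injective, we find that:

- $H_{n-j}(Z_\sigma)$ embeds in $H_{n-j}(P)=\mathbb Z_2$, and is zero exactly when $\mathrm i^+(q_\sigma)\ge j+1$;
- $H_{n-j}(Z_\sigma\cap\bar V)$ embeds in $H_{n-j}(P)$, and is zero exactly when $\mathrm i^+(q_\sigma|_V)\ge j$.

In particular, $H_*(Z_\sigma\cap\bar V)\to H_*(Z_\sigma)$ is injective in all degrees, and the relative homology is its cokernel. All these identifications are induced by inclusions, so they commute with $\delta$. Thus
$$G_1^{*,j}=C^*(W,S^{j+1})\big/C^*(W,S(\mathcal U)),\qquad \mathcal U=\{q:\mathrm i^+(q|_V)\ge j\}.$$
Here $\mathcal U$ is an upper set with $W(\mathcal U)=W_V^j\supset W^{j+1}$. By Lemma 2 and the five lemma, this quotient has the same cohomology as
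$$C^*(W,W^{j+1})\big/C^*(W,W_V^j)=C^*(W_V^j,W^{j+1}).$$
This proves (D). ∎

## 6. Two remarks

**Arbitrary cones.** Polyhedrality of $K$ was used only to apply (F3) to $X$ and $X\cap\bar V$. With Čech homology, (F3) holds for all compact pairs. So the same proof gives (A)–(D) for every closed convex cone $K$, provided $H_*(X)$ and $H_*(X,X\cap\bar V)$ are read as Čech homology.

**What $d_2$ depends on.** Put $\Sigma=W^j\setminus W^{j+1}\subset N_j$. By naturality, the right side of (B) is unchanged if $N_j$ is replaced by a smaller open neighbourhood of $\Sigma$. A triangulation of $W$ compatible with the semialgebraic sets $\Sigma$ and $N_j$ provides such a neighbourhood for which the inclusion of $\Sigma$ is a homotopy equivalence. Hence $d_2$ on row $j$ is determined by $w_1(L_j)|_\Sigma$, and vanishes if this class does. This recovers the unnumbered Proposition in the introduction of [AL].

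## References

[A1] A. A. Agrachev, *Topology of quadratic maps and Hessians of smooth maps*, Itogi Nauki i Tekhniki, Algebra, Topology, Geometry 26 (1988), 85–124.

[A2] A. A. Agrachev, *Quadratic cohomology*, Arnold Math. J. 1 (2015); arXiv:1301.2059.

[AL] A. Agrachev and A. Lerario, *Systems of quadratic inequalities*, Proc. London Math. Soc. 105 (2012), 622–660; arXiv:1012.5731.

[BD] G. Blekherman and A. Dunbar, *A topological approach to simple descriptions of convex hulls of sets defined by three quadrics*, arXiv:2405.18282.

[BT] R. Bott and L. W. Tu, *Differential Forms in Algebraic Topology*, Springer, 1982.

[D] C. H. Dowker, *Homology groups of relations*, Ann. of Math. 56 (1952), 84–95.

[H] A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.

[L] A. Lerario, *Convex pencils of real quadratic forms*, Discrete Comput. Geom. 48 (2012); arXiv:1106.4678.

[S] E. H. Spanier, *Algebraic Topology*, McGraw-Hill, 1966.

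[Z] E. C. Zeeman, *Dihomology I. Relations between homology theories*, Proc. London Math. Soc. (3) 12 (1962), 609–638.
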